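\documentclass{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Un}{\mathds{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\call}{\mathcal{L}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\yy}{\mathcal{Y}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\scal}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}
\title{Energy exchange for quasi-free fermionic semigroups:\\ elementary proofs}
\author{Claude}
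\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider finitely many non-interacting fermions coupled to several Markovian heat baths, and we give short proofs of the two main theorems of Andr\'eys on this model. The first one splits the stationary energy fluxes into exchanges between pairs of baths, each going from the hotter bath to the colder one. We obtain an explicit splitting by diagonalizing one matrix. The second one expresses the cumulant generating functional of the fluxes through the eigenvalues of a $4L\times 4L$ matrix, where $L$ is the number of modes. We prove it by writing down a positive definite eigenvector of the deformed generator. Only linear algebra and the anticommutation relations are used. The argument also removes the hypothesis that the semigroup is positivity improving.
\end{abstract}

\tableofcontents

\section{Introduction}

Linear systems are the main source of solvable models of heat transport, and their mean fluxes are known to be rigid. Eckmann and Zabey \cite{EZ} showed that a classical harmonic network cannot cool its coldest bath, and Martinez and Paz \cite{MP} did the same for quantum oscillators. The fluctuations are also accessible. For classical networks, the cumulant generating functional is obtained from a Gaussian eigenfunction of a deformed generator, which leads to an algebraic Riccati equation \cite{JPS,DHP}.

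For quantum Markov semigroups, the general theory of these fluctuations is developed by Jak\v{s}i\'c, Pillet and Westrich \cite{JPW}. For free fermions, one approach is to write the deformed generator as a quadratic form in fermionic super-operators, as in Prosen's third quantization \cite{P08,P10}, and to bring it to a normal form. The dominant eigenvalue was computed in this way, for particle currents, by \v{Z}nidari\v{c} \cite{Z}, by Medvedyeva and Kehrein \cite{MK}, and by Carollo, Garrahan and Lesanovsky \cite{CGL}. A complete proof along these lines has to deal with Jordan blocks, and to check that the selected eigenvalue belongs to the correct parity sector.

Andr\'eys \cite{A} treated general thermal quasi-free fermionic semigroups. There are $n$ baths at inverse temperatures $\beta_1,\dots,\beta_n$. The $i$-th bath receives a mean flux $J_i$ in the stationary regime, and a random energy $N^i_t$ up to time $t$ when it is monitored. The two main theorems of \cite{A} state that
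\[
J_i=\sum_j J_{i,j},\qquad\text{with } J_{j,i}=-J_{i,j}\ \text{ and }\ J_{i,j}\geq 0 \text{ when } \beta_i\geq\beta_j,
\]
and that, for a positivity improving semigroup,
\[
e(\alpha):=\lim_{t\to\infty}\frac1t\log\E\big(e^{\scal{\alpha,N_t}}\big)
=\frac12\sum_{\operatorname{Re}\lambda>0}\lambda-\frac14\Tr\Gamma .
\]
Here $\lambda$ runs over the eigenvalues of an explicit matrix $Z_\alpha$, and $\Gamma$ is the total damping matrix. The contribution of this article is a simpler proof of each statement. No result of \cite{A} is assumed.

\medskip

Section \ref{sec:mean} deals with the mean fluxes (Theorem \ref{theo:mean}). The proof in \cite{A} reduces the statement to inequalities on partial sums, derives them from the monotonicity of the solution of a Lyapunov equation, and treats the non-ergodic case separately. We read the diagonal of the Lyapunov equation in a basis adapted to its solution. The Hamiltonian then disappears, and what remains is a formula for $J_{i,j}$. This formula is familiar when the modes evolve independently (see for instance \cite{DR}); the observation is that it holds in general once the basis is chosen in this way.

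Section \ref{sec:ld} deals with $e(\alpha)$ (Theorem \ref{theo:e}). The proof in \cite{A} starts from the Perron--Frobenius eigenvector. It shows that this vector is quasi-free by a discrete-time approximation and a continuity argument, derives a Riccati equation from Wick's formula, and identifies the relevant solution through an ergodicity criterion and the theory of maximal solutions \cite{LR}. We go in the opposite direction, which makes these steps unnecessary. The stable subspace of $Z_\alpha$ gives a matrix $X$ which is both positive definite and complex orthogonal. A two-line computation shows that the Gaussian operator associated with $X$ is an eigenvector of the deformed generator. Since it is positive definite, its eigenvalue is $e(\alpha)$. Parity sectors and normal forms do not appear, and no ergodicity is needed.

The matrix $Z_\alpha$, its link with a Riccati equation and the quasi-free form of the eigenvector are taken from \cite{A}, and have classical counterparts in \cite{JPS,DHP}. Solving a Riccati equation by an invariant subspace is a standard method of control theory \cite{Po,LR}; the version needed here is proved in full.

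\section{Mean energy exchanges}\label{sec:mean}

The following conventions are in force throughout.
\begin{itemize}
\item The system has $L$ modes. Its Fock space is $\hh_S$ and its phase space is $\yy=\C^{2L}$. Scalar products are antilinear on the left.
\item We write $w_a=\gamma_a/\sqrt2$ for $1\leq a\leq 2L$, where the $\gamma_a$ are the Majorana operators. Thus $w_a^*=w_a$ and $\{w_a,w_b\}=\delta_{ab}\Un$. These are the field operators of \cite{A} in the normalized Majorana basis.
\item Matrices on $\yy$ are written in this basis. The transpose of $C$ is $C^T$, and its adjoint is $C^*$. Eigenvalues are counted with their algebraic multiplicity.
\item We set $f(s)=(1+e^{-s})^{-1}$. This function is increasing, and $f(s)+f(-s)=1$.
\end{itemize}

\subsection{Quadratic operators}

To a matrix $C$ on $\yy$ we associate an operator and a super-operator on $\hh_S$:
\[
q(C)=\frac12\sum_{a,b}C_{ab}\,w_aw_b,\qquad \Phi[C](Y)=\sum_{a,b}C_{ab}\,w_aYw_b .
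\]
We have $q(C)^*=q(C^*)$. If $C\geq0$ then $\Phi[C]$ is completely positive, as one sees by writing $C$ as a sum of matrices $uu^*$. The anticommutation relations give
\begin{align}
q(C+C^T)&=\tfrac12\Tr(C)\,\Un,\label{eq:sym}\\
[w_aw_b,w_c]&=\delta_{bc}w_a-\delta_{ac}w_b.\label{eq:comm}
\end{align}
When $S^T=-S$, it follows from \eqref{eq:comm} that
\begin{equation}\label{eq:conj}
[w_a,q(S)]=\sum_bS_{ab}w_b,\qquad\text{and hence}\qquad e^{-q(S)}w_ae^{q(S)}=\sum_b(e^S)_{ab}w_b .
\end{equation}

\subsection{Thermal quasi-free semigroups}

\begin{defi}\label{def:model}
Let $T$ and $\kappa$ be self-adjoint antisymmetric matrices on $\yy$, let $\Gamma_1,\dots,\Gamma_n$ be real positive semidefinite matrices, and let $\beta_1,\dots,\beta_n\in\R$. Assume that $\kappa$ commutes with $T$ and with every $\Gamma_i$. Put
\[
H_S=q(T),\qquad K_S=q(\kappa),\qquad C_i=f(\beta_i\kappa)\Gamma_i,\qquad \Phi_i=\Phi[C_i].
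\]
The associated \emph{thermal quasi-free semigroup} is generated, in the Heisenberg picture, by
\[
\call=\ii[H_S,\bullet]+\sum_{i=1}^n\call_i,\qquad \call_i(Y)=\Phi_i(Y)-\tfrac12\{\Phi_i(\Un),Y\}.
\]
In a state $\rho$, the \emph{energy flux} into the $i$-th bath is $J_i(\rho)=-\Tr(\rho\,\call_i(K_S))$.
\end{defi}

This is the model of \cite[\S2.5.3]{A}, where $T$, $\kappa$, $\Gamma_i$ and $f(\beta_i\kappa)$ are written $T_S$, $\kappa_S$, $\Theta_i\Theta_i^*$ and $M_{\beta_i}$. The coupling matrix $\Theta_i$ is purely imaginary, and it satisfies $\kappa\Theta_i=\Theta_i\kappa_i$ for a self-adjoint bath energy $\kappa_i$. So $\Theta_i\Theta_i^*$ is indeed real and commutes with $\kappa$.

Note that $C_i\geq0$ and $C_i+C_i^T=\Gamma_i$. We write $\Gamma=\sum_i\Gamma_i$, and we let $P_\eps$ be the spectral projection of $\kappa$ for the eigenvalue $\eps$.

The \emph{covariance matrix} of a state $\rho$ is given by $M_{ab}=\Tr(\rho\,w_aw_b)$. It is self-adjoint, and $M^T=\Un-M$. The next lemma is well known.

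\begin{lem}\label{lem:cov}
Let $\rho$ be a stationary state with covariance matrix $M$, and let $F_i=C_i-\frac12\{\Gamma_i,M\}$. Then
\[
\sum_iF_i=\ii[T,M]\qquad\text{and}\qquad J_i(\rho)=\tfrac12\Tr(\kappa F_i).
\]
\end{lem}

\begin{proof}
Write $\call_i(Y)=\frac12\sum_{a,b}(C_i)_{ab}\big(w_a[Y,w_b]+[w_a,Y]w_b\big)$ and apply \eqref{eq:comm} with $Y=w_cw_d$. This gives
\[
\Tr\big(\rho\,\call_i(w_cw_d)\big)=\tfrac12\big(M^TC_i-C_i^TM+C_iM^T-MC_i^T\big)_{cd}=(F_i)_{cd}.
\]
By \eqref{eq:conj} we also have $\Tr(\rho\,[H_S,w_cw_d])=-[T,M]_{cd}$. The first identity is therefore $\Tr(\rho\,\call(w_cw_d))=0$. The second one is $J_i(\rho)=-\frac12\sum_{c,d}\kappa_{cd}(F_i)_{cd}$, since $\kappa^T=-\kappa$.
\end{proof}

\subsection{Energy fluxes in a stationary state}

\begin{theo}[{Andr\'eys \cite[\S2.5.3]{A}}]\label{theo:mean}
Let $\rho$ be any stationary state of a thermal quasi-free semigroup. There are real numbers $J_{i,j}=-J_{j,i}$ such that $J_i(\rho)=\sum_jJ_{i,j}$ for all $i$, and $J_{i,j}\geq0$ whenever $\beta_i\geq\beta_j$.
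\end{theo}

\begin{proof}
Diagonalize $P_\eps MP_\eps$ inside each eigenspace of $\kappa$. We get an orthonormal basis $(v_a)$ of $\yy$ and real numbers $\eps_a,m_a$ with
\[
\kappa v_a=\eps_av_a,\qquad P_{\eps_a}Mv_a=m_av_a .
\]
A matrix $D$ which commutes with $\kappa$ commutes with $P_{\eps_a}$, so
\[
\scal{v_a,DMv_a}=\scal{v_a,MDv_a}=m_a\scal{v_a,Dv_a}.
\]
Put $g_{i,a}=\scal{v_a,\Gamma_iv_a}\geq0$ and $g_a=\sum_ig_{i,a}$. Taking $D=T$ and $D=\Gamma_i$, we find
\[
\scal{v_a,[T,M]v_a}=0,\qquad \scal{v_a,F_iv_a}=g_{i,a}\big(f(\beta_i\eps_a)-m_a\big).
\]
The two identities of Lemma \ref{lem:cov} now give
\[
g_am_a=\sum_jg_{j,a}f(\beta_j\eps_a),\qquad J_i(\rho)=\frac12\sum_a\eps_a\,g_{i,a}\big(f(\beta_i\eps_a)-m_a\big).
\]
Indices with $g_a=0$ do not contribute to the last sum. Eliminating $m_a$ for the other ones, we obtain $J_i(\rho)=\sum_jJ_{i,j}$ with
\begin{equation}\label{eq:Jij}
J_{i,j}=\frac12\sum_{a:\,g_a>0}\frac{g_{i,a}\,g_{j,a}}{g_a}\;\eps_a\big(f(\beta_i\eps_a)-f(\beta_j\eps_a)\big).
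\end{equation}
This is antisymmetric in $(i,j)$. It has the required sign because $\beta\mapsto\eps f(\beta\eps)$ is nondecreasing for every real $\eps$.
\end{proof}

\section{Large deviations of the energy exchanges}\label{sec:ld}

We first recall the process obtained by monitoring the baths, and we write its moment generating function in terms of a deformed generator. We then compute the growth rate of this function.

\subsection{The measurement process and the deformed generator}

For each eigenvalue $\delta$ of $\kappa$, let $\Phi_{i,\delta}=\Phi[C_iP_\delta]$. This completely positive map describes a jump in which the $i$-th bath gains the energy $\delta$. Between the jumps, the evolution is generated by
\[
\call_G(Y)=G^*Y+YG,\qquad G=-\ii H_S-\frac12\sum_i\Phi_i(\Un).
\]
Thus $\call=\call_G+\sum_{i,\delta}\Phi_{i,\delta}$, and $e^{t\call_G}(Y)=e^{tG^*}Ye^{tG}$ is a positive map.

\begin{defi}
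Fix an initial state $\rho$. A trajectory on $[0,t]$ is a finite list of jumps $(t_l,i_l,\delta_l)_{1\leq l\leq k}$, with $k\geq0$ and $0<t_1<\dots<t_k<t$. Its probability is
\[
\Tr\Big(\rho\; e^{t_1\call_G}\Phi_{i_1,\delta_1}e^{(t_2-t_1)\call_G}\cdots\Phi_{i_k,\delta_k}e^{(t-t_k)\call_G}(\Un)\Big)\,dt_1\cdots dt_k .
\]
The energy received by the $i$-th bath is $N^i_t=\sum_{l:\,i_l=i}\delta_l$, and $N_t=(N_t^1,\dots,N_t^n)$.
\end{defi}

\begin{rem}
This is the process of \cite[\S3.1]{A}. There $\Phi_i$ is split into maps $\Phi'_{i,\delta}$ whose Kraus operators $V$ are multiples of the matrix elements of the interaction between two bath levels differing by $\delta$. Conservation of energy gives $[K_S,V]=-\delta V$. Together with \eqref{eq:conj}, this implies for all real $s$ that
\[
\sum_\delta e^{s\delta}\,\Phi'_{i,\delta}(Y)=\Phi_i(Ye^{-sK_S})e^{sK_S}=\Phi[C_ie^{s\kappa}](Y)=\sum_\delta e^{s\delta}\,\Phi_{i,\delta}(Y).
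\]
Hence $\Phi'_{i,\delta}=\Phi_{i,\delta}$.
\end{rem}

Fix $\alpha\in\R^n$. The weight $e^{\scal{\alpha,N_t}}$ multiplies each jump map $\Phi_{i,\delta}$ by $e^{\alpha_i\delta}$. The sum over all trajectories is then a Dyson series, and as in \cite{JPW} we get
\begin{equation}\label{eq:dyson}
\E\big(e^{\scal{\alpha,N_t}}\big)=\Tr\big(\rho\,e^{t\call_\alpha}(\Un)\big),\qquad
\call_\alpha=\call_G+\sum_{i,\delta}e^{\alpha_i\delta}\Phi_{i,\delta}.
\end{equation}
Each term of the Dyson series is a positive map, so $e^{t\call_\alpha}$ is positive for $t\geq0$.

Let us introduce the matrices
\begin{equation}\label{eq:AB}
R=\sum_i\big(f(\beta_i\kappa)-\tfrac12\Un\big)\Gamma_i,\qquad A=-\ii T+R,\qquad B=\sum_ie^{\alpha_i\kappa}f(\beta_i\kappa)\Gamma_i .
\end{equation}
Transposing $B$ changes $(\alpha,\beta)$ into $(-\alpha,-\beta)$. So $A$, $B$ and $B^T$ are the matrices $A_\beta$, $B_{\alpha,\beta}$ and $B_{-\alpha,-\beta}$ of \cite{A}. The $i$-th term of $B$ or of $B^T$ is the product of $\Gamma_i$ with a positive definite matrix commuting with it. Writing $\nn=\bigcap_i\ker\Gamma_i$, we therefore have the following properties:
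\begin{equation}\label{eq:structure}
\begin{gathered}
T\text{ and }R\text{ are self-adjoint and antisymmetric},\\
B\geq0,\qquad B^T\geq0,\qquad \ker B=\ker B^T=\nn\subset\ker R .
\end{gathered}
\end{equation}
Finally, \eqref{eq:sym} gives $\frac12\sum_i\Phi_i(\Un)=q(R+\Gamma/2)=q(R)+\frac18\Tr(\Gamma)\Un$. Hence $G=-q(A^*)-\frac18\Tr(\Gamma)\Un$, and
\begin{equation}\label{eq:Lalpha}
\call_\alpha(Y)=\Phi[B](Y)-q(A)\,Y-Y\,q(A^*)-\tfrac14\Tr(\Gamma)\,Y .
\end{equation}

\subsection{The cumulant generating functional}

The following statement contains the theorem of \cite[\S3.3]{A}, in which the semigroup is assumed to be positivity improving.

\begin{theo}\label{theo:e}
Consider any thermal quasi-free semigroup and any $\alpha\in\R^n$. With $A$ and $B$ as in \eqref{eq:AB}, let
\[
Z_\alpha=\begin{pmatrix}A&B\\ B^T&-A^*\end{pmatrix}.
\]
The spectrum of $Z_\alpha$ is invariant under $\lambda\mapsto-\overline\lambda$, and each eigenvalue on the imaginary axis has even multiplicity. Let $\lambda_1,\dots,\lambda_k$ be the eigenvalues with positive real part. For every initial state, the limit $e(\alpha)=\lim_{t\to\infty}t^{-1}\log\E(e^{\scal{\alpha,N_t}})$ exists, and
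\[
e(\alpha)=\frac12\sum_{l=1}^k\lambda_l-\frac14\sum_{i=1}^n\Tr\Gamma_i .
\]
Moreover, $\log\E(e^{\scal{\alpha,N_t}})-t\,e(\alpha)$ is bounded uniformly in $t\geq0$ and in the initial state.
\end{theo}

We begin with the only computation on the Fock space that the proof requires.

\begin{prop}\label{prop:eigen}
Let $X$ be a positive definite matrix on $\yy$ such that
\begin{equation}\label{eq:riccati}
X^TX=\Un\qquad\text{and}\qquad XA+A^*X-XBX+B^T=0 .
\end{equation}
Then $\sigma=e^{-q(\log X)}$ is positive definite, and
\[
\call_\alpha(\sigma)=\big(\tfrac12\Tr(BX)-\tfrac14\Tr\Gamma\big)\,\sigma .
\]
\end{prop}

\begin{proof}
The matrix $\log X$ is self-adjoint, so $\sigma>0$. It is also antisymmetric, because $X^T=X^{-1}$. Hence \eqref{eq:conj} gives $\sigma w_a\sigma^{-1}=\sum_bX_{ab}w_b$, and \eqref{eq:Lalpha} becomes
\[
\call_\alpha(\sigma)\,\sigma^{-1}=q\big(2BX-A-X^TA^*X\big)-\tfrac14\Tr(\Gamma)\,\Un .
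\]
Multiplying the second equation of \eqref{eq:riccati} by $X^T$ on the left gives $A+X^TA^*X=BX-(BX)^T$. The first term on the right is therefore $q\big(BX+(BX)^T\big)$, which equals $\frac12\Tr(BX)\Un$ by \eqref{eq:sym}.
\end{proof}

It remains to find $X$. Only the properties \eqref{eq:structure} are used for this.

\begin{prop}\label{prop:X}
The spectrum of $Z_\alpha$ has the two properties stated in Theorem \ref{theo:e}, and \eqref{eq:riccati} has a positive definite solution $X$ with $\Tr(BX)=\sum_{l=1}^k\lambda_l$.
\end{prop}

\begin{proof}
With $\Omega=\left(\begin{smallmatrix}0&\Un\\-\Un&0\end{smallmatrix}\right)$ we have $\Omega Z_\alpha\Omega^{-1}=-Z_\alpha^*$, which gives the symmetry of the spectrum. Let $\dd$ be the largest $T$-invariant subspace of $\nn$. It consists of the modes which never reach the baths.

\medskip
\noindent\textbf{The case $\dd=\{0\}$.}
Consider the flow of $Z_\alpha$, that is,
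\[
\dot x=Ax+By,\qquad \dot y=B^Tx-A^*y .
\]
Along any solution,
\begin{align}
\frac{d}{dt}\scal{x,y}&=\scal{y,By}+\scal{x,B^Tx}\ \geq\ 0,\label{eq:mono}\\
\frac{d}{dt}\big(x^Tx-y^Ty\big)&=2\,x^TAx+2\,y^TA^*y\ =\ 0,\label{eq:cons}
\end{align}
where the last equality holds because $A$ and $A^*$ are antisymmetric.

For a nonzero solution, the derivative \eqref{eq:mono} cannot vanish on all of $[0,\infty)$. Indeed, if it does, then $x(t)$ and $y(t)$ lie in $\nn$, and the equations reduce to $\dot x=-\ii Tx$ and $\dot y=-\ii Ty$. The vectors $x(t),y(t)$ with $t\geq0$ then span a $T$-invariant subspace of $\nn$, so they are all zero.

An eigenvector with imaginary eigenvalue would give a nonzero solution with $\scal{x,y}$ constant. So $Z_\alpha$ has no imaginary eigenvalue. Let $E$ be the sum of its generalized eigenspaces with $\operatorname{Re}\lambda<0$. By the symmetry of the spectrum, $\dim E=\dim\yy$. Solutions starting in $E$ tend to zero, so integrating \eqref{eq:mono} and \eqref{eq:cons} over $[0,\infty)$ yields
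\[
\scal{x,y}\in(-\infty,0)\quad\text{and}\quad x^Tx=y^Ty\qquad\text{for all }(x,y)\in E\setminus\{0\}.
\]
By the first relation, the projection $(x,y)\mapsto x$ is injective on $E$, hence bijective onto $\yy$. Thus $E=\{(x,-Xx):x\in\yy\}$ for some matrix $X$. The first relation now says that $\scal{x,Xx}>0$ for every complex vector $x\neq0$, so $X$ is self-adjoint and positive definite. The second one says that the symmetric matrices $X^TX$ and $\Un$ have the same quadratic form, so they are equal.

Since
\[
Z_\alpha\begin{pmatrix}x\\-Xx\end{pmatrix}=\begin{pmatrix}(A-BX)x\\(B^T+A^*X)x\end{pmatrix},
\]
the invariance of $E$ means that $B^T+A^*X=-X(A-BX)$. This completes \eqref{eq:riccati}. The same formula shows that the restriction of $Z_\alpha$ to $E$ is similar to $A-BX$. As $\Tr A=0$ and $\Tr Z_\alpha=0$, we conclude that
\[
\sum_{l=1}^k\lambda_l=-\Tr(A-BX)=\Tr(BX).
\]

\medskip
\noindent\textbf{The general case.}
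Since $\overline T=-T$ and $\overline B=B^T$, the space $\dd$ is stable under complex conjugation. Choose a real orthonormal basis adapted to $\yy=\dd^\perp\oplus\dd$; this change of basis respects transposes and adjoints. The self-adjoint matrices $T,R,B,B^T$ preserve $\dd$, so they are block diagonal, and the blocks satisfy \eqref{eq:structure}. The first case applies on $\dd^\perp$ and gives a matrix $X'$. On $\dd$ we have $R=B=B^T=0$, so the identity solves \eqref{eq:riccati} there. The corresponding block of $Z_\alpha$ consists of two copies of $-\ii T|_\dd$, so its eigenvalues are imaginary and of even multiplicity. The matrix $X=X'\oplus\Un$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:e}]
The spectral statements are in Proposition \ref{prop:X}. The two propositions give an operator $\sigma>0$ with $\call_\alpha(\sigma)=\mu\sigma$, where $\mu=\frac12\sum_l\lambda_l-\frac14\Tr\Gamma$. This number is real, since $\Tr(BX)$ is. Let $s_-$ and $s_+$ be the smallest and the largest eigenvalue of $\sigma$. Applying the positive map $e^{t\call_\alpha}$ to $\sigma/s_+\leq\Un\leq\sigma/s_-$, we get
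\[
\frac{s_-}{s_+}\,e^{t\mu}\,\Un\ \leq\ e^{t\call_\alpha}(\Un)\ \leq\ \frac{s_+}{s_-}\,e^{t\mu}\,\Un .
\]
By \eqref{eq:dyson}, it follows that $\big|\log\E(e^{\scal{\alpha,N_t}})-t\mu\big|\leq\log(s_+/s_-)$ for all $t\geq0$ and all initial states.
\end{proof}

\subsection{The example of a single site}

The construction can be followed by hand when $L=1$, which gives a check on the signs and constants. Take $K_S=c^*c-\frac12$, $H_S=hK_S$ and $\Gamma_i=g_i\Un$, with $g=\sum_ig_i>0$. Set
\[
r=\sum_ig_i\big(f(\beta_i)-\tfrac12\big),\qquad b_\pm=\sum_ig_i\,e^{\pm\alpha_i}f(\pm\beta_i).
\]
On the eigenspace $\kappa=\pm1$ we have $A=\pm(r-\ii h)$, $B=b_\pm$ and $B^T=b_\mp$. There the Riccati equation is scalar, and its positive root is
\[
x_\pm=\frac{\sqrt{r^2+b_+b_-}\pm r}{b_\pm}.
\]
The relation $X^TX=\Un$ is the identity $x_+x_-=1$. We obtain $\sigma=x_+^{-K_S}$ and
\[
e(\alpha)=\sqrt{r^2+b_+b_-}-\frac g2 .
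\]
On the other hand, $\call_\alpha$ acts on functions of the occupation number $c^*c\in\{0,1\}$ by the matrix
\[
\begin{pmatrix}r-g/2&b_-\\ b_+&-r-g/2\end{pmatrix}.
\]
Its largest eigenvalue is indeed $e(\alpha)$, with eigenvector $(x_+,1)$. Finally,
\[
\frac{\partial e}{\partial\alpha_i}(0)=\sum_j\frac{g_ig_j}{g}\big(f(\beta_i)-f(\beta_j)\big),
\]
which is the mean flux $J_i$ in the form \eqref{eq:Jij}.

\end{document}
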